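\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\Tot}{\mathrm{Tot}}
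\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{On lax strong monomorphisms and a dual small object argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dual small object argument for locally presentable categories and presentable $\infty$-categories, which needs no cosmall objects. It shows that, in every locally presentable 2-category, the lax strong monomorphisms are the transfinite composites of inserters and equifiers. It also shows that the long homology localization tower converges for every homology theory, and indeed for every left adjoint between presentable $\infty$-categories.
\end{abstract}

\maketitle

\section{Introduction}

A 1-cell $e$ of a 2-category is a \emph{lax epimorphism} if each 2-cell $ge\Rightarrow he$ comes from a unique 2-cell $g\Rightarrow h$. Lucatelli Nunes and Sousa \cite{LNS} showed that, given colimits and a solution set condition, these 1-cells form the left class of an orthogonal factorization system. The members of the right class, the \emph{lax strong monomorphisms}, are defined by orthogonality alone, and one would like to know how they are built. Inserters are examples, and \cite{LNS} asks whether there are others in $\Cat$.

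In dimension one the answer is classical. Strong monomorphisms are transfinite composites of equalizers \cite{Isbell,Kelly69}, because the iterated equalizers form a chain of subobjects, which must stop. Fakir's construction of the idempotent monad associated with a monad \cite{Fakir} stops for the same reason. This argument is lost in higher dimensions: inserters and homotopy equalizers are not monomorphisms, and the objects of the tower may keep growing. The small object argument cannot simply be dualized either, since presentable categories have very few cosmall objects (see the discussion of Postnikov presentations in \cite{BHKKRS}).

Homotopy theory meets the same obstacle. Dror and Dwyer \cite{DD} prolonged the Bousfield--Kan tower of a space transfinitely. For ordinary homology they proved that it converges to the homology localization, using Bousfield's algebraic description of the local spaces \cite{B75}. More recent work treats the completion as a codensity monad \cite{DFI}, or treats towers of \emph{colimits}, where compactness is available \cite{Yanovski,KN}. We know of no general convergence theorem for towers of limits.

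Here we prove one (Theorem \ref{t:main}). Let $\cw$ be the image of a right adjoint from a presentable $\infty$-category to the arrows of a presentable $\infty$-category. Then the class $({}^\perp\cw)^\perp$ consists exactly of the transfinite composites of pullbacks of members of $\cw$ and of their iterated diagonals. Moreover, the tower produced by the dual of the small object argument always reaches the associated factorization. The \emph{existence} of this factorization follows from standard accessibility arguments; the new point is its construction by limits.

For a locally presentable 2-category we deduce that the lax strong monomorphisms are the transfinite composites of inserters and equifiers, and that the factorization is obtained by iterating the semantic factorization of \cite{LN} (Theorems \ref{t:2cat} and \ref{t:semantic}). The last section is devoted to homotopy theory. For any adjunction $L\dashv R$ between presentable $\infty$-categories, the long tower converges and the $L$-local objects are the closure under limits of the image of $R$ (Theorem \ref{t:adj}). Thus, for every homology theory $E$, each $E$-local space is built from $E$-local infinite loop spaces by a tower of principal fibrations. For every ring spectrum, the transfinite Adams tower converges to the Bousfield localization (Corollary \ref{c:hom}). None of these results needs large cardinals.

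The proof has two phases. The first imitates the argument that the Ulm chain of an abelian group ends at its divisible part, with an ideal of morphisms, like the ghosts of \cite{Christensen}, in place of multiplication by $p$. The second uses the pro-trivial towers of \cite{BK}. Worrell's analysis of terminal sequences \cite{Worrell} is an earlier convergence proof in two phases. For presentable $\infty$-categories we refer to \cite{HTT}, and for 2-dimensional limits to \cite{Kelly89}. A reader interested only in 2-categories may take $\cc$ below to be an ordinary locally presentable category \cite{AR}.

\section{Trivial squares and admissible classes}

In this section we introduce the classes of morphisms to which the main theorem applies, and give two sources of them.

\begin{assumption}
Throughout, $\cc$ is a presentable $\infty$-category. The objects of its arrow category $\cc^\to$ are called \emph{arrows}, and the morphisms of $\cc^\to$ are called \emph{squares}.
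\end{assumption}

Let $k:K_0\to K_1$ and $w:X\to Y$ be arrows. The space $\Fill(u)$ of diagonal fillers of a square $u:k\to w$ is the fibre over $u$ of
$$\Map(\id_{K_1},w)\longrightarrow \Map(k,w).$$
We write $k\perp w$ if all these spaces are contractible, and we call $u$ \emph{trivial} if $\Fill(u)$ is nonempty. The square $k\to\id_{K_1}$ is the reflection of $k$ into the invertible arrows. So a square is trivial if and only if it factors through an invertible arrow. In particular, a composite of squares is trivial as soon as one factor is.

The \emph{diagonal} of $w$ is $\Delta w:X\to X\times_YX$. Its $j$-th iterate is
$$\Delta^jw:X\longrightarrow Y\times_{Y^{S^{j-1}}}X^{S^{j-1}}\qquad (j\geq 0,\ S^{-1}=\emptyset).$$
A map out of $S^{j-1}$ is \emph{null} if it extends over the $j$-disc. For $j=0$ this says that its target is nonempty.

\begin{remark}\label{r:basic}
We shall use the following standard facts.
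\begin{enumerate}[(1)]
\item A class of the form $\ce^\perp$ is closed under composition, pullbacks, diagonals and limits in $\cc^\to$. It is left-cancellable: if it contains $s$ and $sr$, it contains $r$. Dual statements hold for ${}^\perp\cw$, and an arrow orthogonal to itself is invertible.
\item A square $k\to\Delta^jw$ amounts to a square $u:k\to w$ together with a map $S^{j-1}\to\Fill(u)$. It is trivial if and only if this map is null.
\item For $P\in\cc$, a square from $S^{j-1}\otimes P\to P$ to $w$ amounts to a morphism $y:P\to Y$ together with a map from $S^{j-1}$ to the fibre of $\Map(P,X)\to\Map(P,Y)$ over $y$. It is trivial if and only if this map is null.
\item Let $\cc$ be $\nu$-presentable. Then so is $\cc^\to$, and its $\nu$-compact objects are the arrows between $\nu$-compact objects. If $k$ is $\nu$-compact, every square $k\to g$ is the colimit of squares $k\to k_i$, indexed by a $\nu$-directed poset, with all $k_i$ $\nu$-compact \cite[5.3.5.15, 5.3.1.18]{HTT}.
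\end{enumerate}
\end{remark}

\begin{lemma}\label{l:milnor}
Let $X_0\leftarrow X_1\leftarrow\cdots$ be a sequence of spaces. Suppose that, for all $n,j\geq0$, every map $S^{j-1}\to X_{n+1}$ becomes null in $X_n$. Then $\lim X_n$ is contractible.
\end{lemma}

\begin{proof}
By the cases $j=0,1$, the image of $\pi_0X_{n+1}$ in $\pi_0X_n$ is a single point. Hence $\lim\pi_0X_n$ is a point and $\lim X_n$ is nonempty. Choose a base point in it. For $i\geq1$ all transition maps of the sequence $(\pi_iX_n)_n$ are trivial, so its $\lim$ and $\lim^1$ vanish. The Milnor sequence \cite[IX.3.1]{BK} gives the result.
\end{proof}

\begin{definition}
Let $\cw$ be a class of arrows. A square $k\to g$ is \emph{$\cw$-trivial} if its composite with every square $g\to w$, where $w\in\cw$, is trivial.
\end{definition}

Again, a composite is $\cw$-trivial as soon as one factor is.

\begin{lemma}\label{l:colim}
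Let $\cw$ be closed under diagonals. The colimit $k_\omega$ of a sequence $k_0\to k_1\to\cdots$ of $\cw$-trivial squares belongs to ${}^\perp\cw$.
\end{lemma}

\begin{proof}
Take $u:k_\omega\to w$ with $w\in\cw$, and let $u_n$ be its restriction to $k_n$. Then $\Fill(u)=\lim\Fill(u_n)$. By Remark \ref{r:basic}(2), a map $S^{j-1}\to\Fill(u_{n+1})$ defines a square $k_{n+1}\to\Delta^jw$. As $\Delta^jw\in\cw$, its restriction to $k_n$ is trivial; that is, the map becomes null in $\Fill(u_n)$. Now apply Lemma \ref{l:milnor}.
\end{proof}

\begin{definition}\label{d:adm}
A class $\cw$ of arrows is \emph{admissible} if it is closed under diagonals and satisfies two solution set conditions:
\begin{enumerate}
\item[(S1)] for every arrow $f$ there is a set of squares $f\to w_i$, with $w_i\in\cw$, such that every square from $f$ to a member of $\cw$ factors through one of them;
\item[(S2)] for every arrow $k$ there is a set of $\cw$-trivial squares $k\to k'$ such that every $\cw$-trivial square with domain $k$ factors through one of them.
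\end{enumerate}
\end{definition}

\begin{proposition}\label{p:adj}
Let $\cd$ be presentable and let $G:\cd\to\cc^\to$ be a right adjoint. Then
$$\cw_G=\{\Delta^jG(d)\mid d\in\cd,\ j\geq0\}$$
is admissible, and ${}^\perp\cw_G={}^\perp G(\cd)$.
\end{proposition}

\begin{proof}
The equality follows from Remark \ref{r:basic}(1). The functor $\Delta$ is right adjoint to the formation of codiagonals. So each $\Delta^jG$ is a right adjoint, and it induces an accessible monad $T_j$ on $\cc^\to$. The units $f\to T_jf$ form a solution set for (S1). It follows that a square $k\to g$ is $\cw_G$-trivial if and only if all the composites $k\to g\to T_jg$ are trivial.

Given $k:K_0\to K_1$, choose an uncountable regular $\nu$ such that $\cc$ is $\nu$-presentable, $k$ is $\nu$-compact and every $T_j$ preserves $\nu$-filtered colimits. Write a $\cw_G$-trivial square $k\to g$ as a $\nu$-directed colimit of squares $k\to k_i$, as in Remark \ref{r:basic}(4). Since $k$ and $\id_{K_1}$ are $\nu$-compact,
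$$\Fill(k\to T_jg)\simeq\colim_i\Fill(k\to T_jk_i).$$
The left side is nonempty. So, for each $j$, the square $k\to T_jk_i$ is trivial for all large $i$. As $\nu$ is uncountable, one index $i$ works for every $j$, and then $k\to k_i$ is $\cw_G$-trivial. Hence the $\cw_G$-trivial squares from $k$ to $\nu$-compact arrows form a solution set for (S2).
\end{proof}

The next result is used only in Corollary \ref{c:set}. Ultrafilters play the same role in it as in the theorem of Makkai and Par\'e on accessible images \cite[\S5.5]{MP}.

\begin{proposition}\label{p:sc}
If there are arbitrarily large strongly compact cardinals, then every set $\cw$ of arrows which is closed under diagonals is admissible.
\end{proposition}

\begin{proof}
Condition (S1) is clear. Let $\cc$ be $\mu$-presentable. Choose a strongly compact $\kappa\geq\mu$ larger than all homotopy sets and groups of all the spaces $\Map(p,w)$, where $p$ is a $\mu$-compact arrow and $w\in\cw$. For a $\kappa$-complete ultrafilter $\cu$, put $w^\cu=\colim_{J\in\cu}w^J$. The functors $\Map(p,-)$ and $\pi_n$ commute with this construction, and a set of size less than $\kappa$ is its own ultrapower. Hence $w\to w^\cu$ is invertible.

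Given $k$, choose a regular $\nu\geq\kappa$ such that $k$ is $\nu$-compact and there are fewer than $\nu$ homotopy classes of squares from $k$ to members of $\cw$. Write a $\cw$-trivial square $k\to g$ as a colimit of squares $k\to k_i$, $i\in I$, as in Remark \ref{r:basic}(4). Let $\cu$ be a $\kappa$-complete ultrafilter on $I$ containing all the sets $\{i\mid i\geq j\}$.

Suppose that $\varphi:k\to w$, with $w\in\cw$, has an extension $\varphi_i:k_i\to w$ for every $i$. Right Kan extension from the discrete set $I$ to the poset $I$ gives squares
$$k_j\longrightarrow\prod_{i\geq j}k_i\xrightarrow{\ \prod\varphi_i\ }\prod_{i\geq j}w$$
under $k$, naturally in $j$. In the colimit we obtain an extension $g\to w^\cu\simeq w$ of $\varphi$, so $\varphi$ is trivial. Therefore each nontrivial $\varphi$ fails to extend to $k_i$ for all large $i$. One index $i$ works for all such $\varphi$, and then $k\to k_i$ is $\cw$-trivial. This proves (S2).
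\end{proof}

\section{The factorization system cogenerated by an admissible class}

We fix an admissible class $\cw$, and put $\ce={}^\perp\cw$ and $\cm=\ce^\perp$.

\begin{definition}
A \emph{tower} is a contravariant functor $\alpha\mapsto B_\alpha$, defined on the ordinals up to some $\lambda$ or on all ordinals, with $B_\gamma\simeq\lim_{\alpha<\gamma}B_\alpha$ at limit ordinals $\gamma$. The morphisms $B_{\alpha+1}\to B_\alpha$ are its \emph{steps}, and $B_\lambda\to B_0$ is their \emph{transfinite composite}. An arrow is \emph{$\cw$-cocellular} if it is a transfinite composite of pullbacks of members of $\cw$.
\end{definition}

By Remark \ref{r:basic}(1), $\cm$ is closed under transfinite composites and contains all $\cw$-cocellular arrows. A pullback of a product of members of $\cw$ is $\cw$-cocellular: well-order the factors and add them one at a time.

\begin{definition}\label{d:res}
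A \emph{resolving tower} for $f:A\to B$ is a tower $(f_\alpha:A\to B_\alpha)$ in $\cc_{A/}$, defined on all ordinals, such that $f_0=f$ and, for every $\alpha$:
\begin{enumerate}[(i)]
\item the step $B_{\alpha+1}\to B_\alpha$ belongs to $\cm$;
\item the square $f_{\alpha+1}\to f_\alpha$ is $\cw$-trivial.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:exist}
Every arrow has a resolving tower whose steps are pullbacks of products of members of $\cw$.
\end{lemma}

\begin{proof}
Given $f_\alpha$, take a solution set of squares $f_\alpha\to w_i$ as in (S1), and write $\prod w_i:X\to Y$. Put $B_{\alpha+1}=B_\alpha\times_YX$, with the induced morphism from $A$. The projection to $X$ is a filler of $f_{\alpha+1}\to f_\alpha\to\prod w_i$. Every square from $f_\alpha$ to a member of $\cw$ factors through $\prod w_i$, so (ii) holds. At limit ordinals take limits.
\end{proof}

This is the construction dual to the small object argument. We now show that it succeeds.

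\begin{theorem}\label{t:main}
Let $\cw$ be an admissible class in a presentable $\infty$-category.
\begin{enumerate}[(a)]
\item Every resolving tower $(f_\alpha)$ has a stage $\lambda$ with $f_\lambda\in\ce$.
\item $(\ce,\cm)$ is an orthogonal factorization system, generated by a set of arrows. For $\lambda$ as in (a), the factorization of $f$ is $A\to B_\lambda\to B$.
\item $\cm$ is precisely the class of $\cw$-cocellular arrows.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) \emph{An auxiliary factorization system.} Choose a set $\mathcal P$ of objects such that the functors $\Map(P,-)$, $P\in\mathcal P$, jointly reflect equivalences. Start with the arrows $S^{j-1}\otimes P\to P$, for $j\geq0$ and $P\in\mathcal P$, and adjoin the codomains of solution sets (S2) countably many times. We get a set $\ck$ of arrows with the following property:
\begin{equation}\tag{$*$}
\parbox{0.82\textwidth}{every $\cw$-trivial square $k\to g$ with $k\in\ck$ factors as $k\to k'\to g$, where $k'\in\ck$ and $k\to k'$ is $\cw$-trivial.}
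\end{equation}
Let $\ce_0$ consist of the colimits of all sequences $k_0\to k_1\to\cdots$ of $\cw$-trivial squares between members of $\ck$. Up to equivalence $\ce_0$ is a set, and $\ce_0\subseteq\ce$ by Lemma \ref{l:colim}. By \cite[5.5.5.7]{HTT}, it generates a factorization system $(\ce_1,\cm_1)$ with $\cm_1=\ce_0^\perp$. We have
$$\ce_1\subseteq\ce,\qquad \cw\subseteq\cm\subseteq\cm_1.$$

\medskip\noindent
(2) \emph{Reduction to a tower of arrows in $\cm_1$.} Let $(f_\alpha)$ be a resolving tower. Factor $f_\alpha$ functorially as
$$A\xrightarrow{\ e_\alpha\ }A_\alpha\xrightarrow{\ m_\alpha\ }B_\alpha,\qquad e_\alpha\in\ce_1,\quad m_\alpha\in\cm_1.$$
The square $f_\alpha\to m_\alpha$ is the reflection of $f_\alpha$ into the full subcategory $\cm_1$ of $\cc^\to$ \cite[5.2.8.19]{HTT}. For $\beta\geq\alpha$, the morphism $B_\beta\to B_\alpha$ lies in $\cm_1$. By cancellation on both sides, $A_\beta\to A_\alpha$ lies in $\ce_1\cap\cm_1$, so it is invertible. We may thus regard $(m_\alpha)$ as a tower under a single object $A'$.

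Each square $m_{\alpha+1}\to m_\alpha$ is $\cw$-trivial. Indeed, take $m_\alpha\to w$ with $w\in\cw$. The resulting square $f_{\alpha+1}\to w$ factors through $f_{\alpha+1}\to f_\alpha$, hence through an invertible arrow $i$. Both $i$ and $w$ belong to $\cm_1$. By the universal property of the reflection, $m_{\alpha+1}\to w$ factors through $i$ as well.

\medskip\noindent
(3) \emph{For every $\alpha$ there is $\beta>\alpha$ such that every composite $k\to m_\beta\to m_\alpha$ with $k\in\ck$ is trivial.}

Let $\Sigma$ be the set of homotopy classes of squares $k\to m_\alpha$ with $k\in\ck$. For $\beta>\alpha$, let $\Sigma_\beta\subseteq\Sigma$ consist of those which factor through $m_\beta\to m_\alpha$. These subsets decrease with $\beta$, so there is $\beta$ with $\Sigma_\beta=\Sigma_{\beta+1}$.

Let $u_0:k_0\to m_\alpha$ lie in $\Sigma_\beta$. Then it factors as
$$k_0\longrightarrow m_{\beta+1}\longrightarrow m_\beta\longrightarrow m_\alpha,$$
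and the composite $k_0\to m_\beta$ is $\cw$-trivial by (2). By $(*)$, this composite factors through a $\cw$-trivial square $k_0\to k_1$ with $k_1\in\ck$. The square $u_1:k_1\to m_\beta\to m_\alpha$ extends $u_0$ and again lies in $\Sigma_\beta$.

Repeating the argument, we obtain a sequence $k_0\to k_1\to\cdots$ of $\cw$-trivial squares over $m_\alpha$. (To give such a sequence in $(\cc^\to)_{/m_\alpha}$ it suffices to give its consecutive morphisms.) Its colimit $k_\omega$ belongs to $\ce_0$, and $m_\alpha\in\ce_0^\perp$. Hence the induced square $k_\omega\to m_\alpha$ is trivial, and so is its restriction $u_0$.

\medskip\noindent
(4) \emph{Convergence.} Put $\alpha_0=0$, and let $\alpha_{n+1}$ be obtained from $\alpha_n$ by (3). Let $\lambda=\sup\alpha_n$, so that $B_\lambda\simeq\lim_nB_{\alpha_n}$. Fix $P\in\mathcal P$ and $y:P\to B_\lambda$, and let $X_n$ be the fibre of
$$\Map(P,A')\longrightarrow\Map(P,B_{\alpha_n})$$
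over the image of $y$. The fibre of $\Map(P,m_\lambda)$ over $y$ is $\lim X_n$.

By Remark \ref{r:basic}(3), a map $S^{j-1}\to X_{n+1}$ defines a square from the arrow $S^{j-1}\otimes P\to P$, which belongs to $\ck$, to $m_{\alpha_{n+1}}$. Its composite with $m_{\alpha_{n+1}}\to m_{\alpha_n}$ is trivial, so the map becomes null in $X_n$. By Lemma \ref{l:milnor}, $\lim X_n$ is contractible. As $P$ and $y$ were arbitrary, $m_\lambda$ is invertible. Therefore $f_\lambda\in\ce_1\subseteq\ce$, which proves (a).

\medskip\noindent
(5) \emph{The two classes.} Apply (4) to the tower of Lemma \ref{l:exist}. It shows that every arrow factors as $f=cf_\lambda$, with $f_\lambda\in\ce_1$ and $c$ a $\cw$-cocellular arrow. So $(\ce,\cm)$ is a factorization system. If $f\in\ce$, then $c\in\ce\cap\cm$ is invertible, and so $\ce=\ce_1$. In any resolving tower $B_\lambda\to B$ lies in $\cm$, which completes (b). If $f\in\cm$, then $f_\lambda\in\ce\cap\cm$ is invertible, and so $f$ is $\cw$-cocellular. This proves (c).
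\end{proof}

\begin{remark}
Some condition on $\cw$ is needed. If the weak Vop\v{e}nka principle fails, some locally presentable category has a full subcategory $\mathcal A$ which is closed under limits and is not reflective \cite[Ch.~6]{AR}. Let $\cw$ consist of the morphisms of $\mathcal A$. A factorization of $X\to1$ as a member of ${}^\perp\cw$ followed by a $\cw$-cocellular arrow would be a reflection of $X$ into $\mathcal A$. So such factorizations cannot all exist.
\end{remark}

\section{The $LaxEpi$-factorization in 2-categories}

In this section $\A$ is a \emph{locally presentable 2-category}: it has all small weighted limits and colimits, and its underlying category is locally presentable. We apply Theorem \ref{t:main} to that underlying category.

\begin{theorem}\label{t:2cat}
The lax epimorphisms and the lax strong monomorphisms form an orthogonal factorization system in $\A$. A 1-cell is a lax strong monomorphism if and only if it is a transfinite composite of inserters and equifiers.
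\end{theorem}

\begin{proof}
For an object $C$, let $G(C)$ be the morphism $C^{\two}\to C\times C$. The functor $G$ is a right adjoint; its left adjoint sends $f$ to the opcomma object of $f$ along itself.

A square $e\to G(C)$ consists of 1-cells $g,h$ and a 2-cell $ge\Rightarrow he$, and a filler is a 2-cell $g\Rightarrow h$ inducing it. So ${}^\perp\cw_G$ is the class of lax epimorphisms. The pullbacks of $G(C)$ are the inserters of pairs of 1-cells into $C$. The codomain of $\Delta G(C)$ classifies parallel pairs of 2-cells, and the pullbacks of $\Delta G(C)$ are their equifiers. The higher diagonals are invertible.

Now apply Proposition \ref{p:adj} and Theorem \ref{t:main}. The 2-dimensional part of orthogonality is automatic for lax epimorphisms \cite[Remark 3.3]{LNS}.
\end{proof}

In particular, the solution set hypothesis of \cite[Theorem 3.15]{LNS} always holds in $\A$.

\begin{remark}
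Remark 3.8 of \cite{LNS} states that an equifier need not be a lax strong monomorphism. In the example given there, the two 2-cells agree at an object $a$ and differ at an object isomorphic to $a$, which naturality rules out.
\end{remark}

There is a canonical way of building the tower. For $f:A\to B$, let $Q$ be the opcomma object of $f$ along itself, with coprojections $\delta_0,\delta_1:B\to Q$ and universal 2-cell $\omega:\delta_0f\Rightarrow\delta_1f$. Let $s:Q\to B$ be given by $s\delta_0=s\delta_1=1_B$ and $s\ast\omega=\id$.

The \emph{semantic (lax descent) factorization} of $f$, due to Lucatelli Nunes \cite{LN}, is
$$A\xrightarrow{\ f'\ }D\xrightarrow{\ d\ }B.$$
Here $D$ is universal among 1-cells $d$ with a 2-cell $\psi:\delta_0d\Rightarrow\delta_1d$ satisfying the identity equation $s\ast\psi=\id_d$ and an associativity equation, and $\psi\ast f'=\omega$. For a right adjoint $f$ it is the factorization through the Eilenberg--Moore object \cite{LN}.

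\begin{theorem}\label{t:semantic}
Define a tower by $f_0=f$ and $f_{\alpha+1}=(f_\alpha)'$, taking limits at limit ordinals. Then, for some $\lambda$, the factorization $A\to B_\lambda\to B$ is the $(LaxEpi,LaxStrongMono)$-factorization of $f$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:main}, it suffices to check that the tower is resolving for $\cw_G$. The 1-cell $d$ is the composite of an inserter and two equifiers, which gives (i). For (ii) we show that $f'\to f$ is $\cw_G$-trivial.

A square $f\to G(C)$ is a 2-cell $\gamma:gf\Rightarrow hf$. It induces $t:Q\to C$ with $t\delta_0=g$, $t\delta_1=h$ and $t\ast\omega=\gamma$. Then $t\ast\psi:gd\Rightarrow hd$ restricts to $\gamma$ along $f'$, so it is the required filler.

A square $f\to\Delta G(C)$ is a pair $\gamma_1,\gamma_2:g\Rightarrow h$ with $\gamma_1\ast f=\gamma_2\ast f$, and we must show that $\gamma_1\ast d=\gamma_2\ast d$. Let $t$ be induced by the common restriction. The 2-dimensional universal property of $Q$ gives $\tau_i:gs\Rightarrow t$ with $\tau_i\ast\delta_0=\id_g$ and $\tau_i\ast\delta_1=\gamma_i$. The interchange law for $\tau_i$ and $\psi$ gives
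$$t\ast\psi=(\gamma_i\ast d)\cdot(gs\ast\psi)=\gamma_i\ast d,$$
and the left side does not depend on $i$.
\end{proof}

Already in $\Cat$, neither the equifiers nor the iteration can be omitted.

\begin{example}
Let $B$ be the category generated by $i:a\to b$ and $r:b\to a$ subject to $ri=1_a$. Let $m:\mathsf1\to B$ pick out $a$. It is the equifier of the identity 2-cell of $1_B$ and the 2-cell with components $1_a$ and $ir$. So $m$ is a lax strong monomorphism.

On the other hand, for any functors $g,h:B\to C$, a morphism $\gamma_a:ga\to ha$ extends to a natural transformation by $\gamma_b=h(i)\,\gamma_a\,g(r)$. Hence $m$ has the non-unique left lifting property with respect to all inserters, and so with respect to their transfinite composites. As $m$ is not invertible, it is not such a composite.

Since $1_b$ does not factor through $a$, the functor $m$ is also a discrete splitting bifibration in the sense of \cite[Definition 4.3]{LNS}. Thus \cite[Question 4.7]{LNS} has a negative answer.
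\end{example}

\begin{example}
We regard monoids as one-object categories and use a zigzag of the kind introduced by Isbell \cite{Isbell}. Let $B$ be the free monoid on $x,a,y$. Let $N$ consist of the words which neither begin with $y$ nor end with $x$. Counting occurrences of $xay$ is a homomorphism $N\to\mathbb N$; let $A$ be the preimage of $0$.

Both $A\to N$ and $N\to B$ are equalizers of monoid homomorphisms. For the latter, take the homomorphism recording the first and the last letter of a word, and compare it with the one that records a first letter $y$ as $x$ and a last letter $x$ as $y$.

The equalizer of a pair $g,h$ of homomorphisms out of a submonoid $M\subseteq B$ is a lax strong monomorphism. Indeed, let $e:U\to V$ be a lax epimorphism and let $v:V\to M$ satisfy $gve=hve$. The identity 2-cell extends to $\gamma:gv\Rightarrow hv$. Every object of $V$ is a retract of an object in the image of $e$ \cite{AEBSV}, and $v$ sends sections to $1$. By naturality all components of $\gamma$ are $1$, so $gv=hv$.

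Hence $f:A\to B$ is a lax strong monomorphism. The hom-set of $Q$ from the first object to the second is $B\otimes_AB$. As $xa,a,ay\in A$, in this set we have
$$xay\otimes1=x\otimes ay=xa\otimes y=1\otimes xay.$$
So $xay\notin A$ is an endomorphism in $D$ of the image of the object of $A$. Thus $f'$ is not invertible, and the tower does not reach the factorization in one step. The same zigzag shows that $f$ is not a discrete splitting bifibration, so the one-step description in \cite[Theorem 4.6]{LNS} does not hold as stated.
\end{example}

\section{Factorizations in the homotopical context}

Let $L:\cc\to\cd$ be a left adjoint between presentable $\infty$-categories, with right adjoint $R$, and put $T=RL$. An \emph{$L$-equivalence} is a morphism inverted by $L$. An object $Z$ is \emph{$L$-local} if $\Map(-,Z)$ inverts all $L$-equivalences. Following the pattern of \cite{DD}, we define the \emph{long tower} of $f:A\to B$ by
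$$B_0=B,\qquad B_{\alpha+1}=B_\alpha\times_{TB_\alpha}TA,\qquad B_\gamma=\lim_{\alpha<\gamma}B_\alpha\quad(\gamma\text{ a limit ordinal}).$$

\begin{theorem}\label{t:adj}
For every such adjunction the following hold.
\begin{enumerate}[(a)]
\item The long tower of any $f$ is constant from some ordinal $\lambda$ on, and $A\to B_\lambda$ is an $L$-equivalence. For $B=1$, this morphism is the reflection of $A$ into the $L$-local objects.
\item The morphisms right orthogonal to all $L$-equivalences are the transfinite composites of pullbacks of morphisms $Rm$, with $m$ in $\cd$.
\item The $L$-local objects form the smallest full subcategory of $\cc$ which contains the image of $R$ and is closed under limits.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G:\cd^\to\to\cc^\to$ be induced by $R$. Since $R$ preserves diagonals, $\cw_G$ consists of the arrows $Rm$. We have $e\perp Rm$ if and only if $Le\perp m$, so ${}^\perp\cw_G$ is the class of $L$-equivalences. Theorem \ref{t:main}(c) gives (b).

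The unit $f_\alpha\to Tf_\alpha$ is by itself a solution set for (S1), so the long tower is the tower of Lemma \ref{l:exist}. By Theorem \ref{t:main}(a), some $f_\lambda$ is an $L$-equivalence. Then $Tf_\lambda$ is invertible and the tower is constant from $\lambda$ on. If $B=1$, then $B_\lambda$ is $L$-local because $B_\lambda\to1$ lies in $\cm$. This proves (a).

The $L$-local objects are closed under limits and contain the image of $R$. Conversely, if $A$ is $L$-local and $B=1$, then $A\simeq B_\lambda$. By induction, every $B_\alpha$ lies in the closure under limits of that image. This proves (c).
\end{proof}

\begin{remark}
The reflection theorem of Ragimov and Schlank \cite{RS} shows that a full subcategory is reflective if it is closed under limits and under sufficiently filtered colimits. It does not give (c), because the limit closure of the image of $R$ is not known beforehand to be closed under such colimits. That is now a consequence.
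\end{remark}

For spectra $E$ and $Y$, we write $F(E,Y)$ for the function spectrum. For ordinary homology with coefficients in a subring of $\mathbb Q$ or in $\mathbb Z/p$, part (b) below goes back to \cite{B75,DD}.

\begin{corollary}\label{c:hom}
Let $E$ be any spectrum.
\begin{enumerate}[(a)]
\item The $E$-local spectra are the closure under limits of the spectra $F(E,Y)$.
\item A space is $E$-local if and only if it is the last term of a tower, starting from a point, in which each $B_{\alpha+1}$ is the homotopy fibre of a map $B_\alpha\to\Omega^\infty F(E,Y_\alpha)$ for some spectrum $Y_\alpha$.
\item Let $E$ be a ring spectrum up to homotopy, and let $X$ be a spectrum. Define the transfinite Adams tower by $X_0=X$ and $X_{\alpha+1}=\mathrm{fib}(X_\alpha\to E\otimes X_\alpha)$, with limits at limit ordinals. Then $X\to X/X_\lambda$ is the Bousfield localization of $X$ for all large $\lambda$.
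\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem \ref{t:adj}(c) to $L=E\otimes-$. For (b), apply Theorem \ref{t:adj}(b) to $L=E\otimes\Sigma^\infty_+(-)$. Here $R=\Omega^\infty F(E,-)$, and $Rm$ is a pullback of $1\to R(\mathrm{cofib}\,m)$.

For (c), take $L=E\otimes-$ and let $\cw_G$ be as in the proof of Theorem \ref{t:adj}. We check that the arrows $X\to X/X_\alpha$ form a resolving tower. The step $X/X_{\alpha+1}\to X/X_\alpha$ has fibre $E\otimes X_\alpha$, which is $E$-local \cite[\S1]{B79}. So the step is a pullback of a morphism between local spectra, and it lies in $\cm$.

By adjunction, a square $u$ is $\cw_G$-trivial if $E\otimes u$ is trivial. A square of spectra is trivial when the map it induces on fibres is null. In our case that map is $E\otimes X_{\alpha+1}\to E\otimes X_\alpha$. It is null, being the fibre of the split monomorphism $E\otimes X_\alpha\to E\otimes E\otimes X_\alpha$.

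By Theorem \ref{t:main}, some $X\to X/X_\lambda$ is the localization. Then $E\otimes X_\lambda=0$, so the tower is constant from $\lambda$ on.
\end{proof}

In (c), the spectrum $X/X_\omega$ is Bousfield's $E$-nilpotent completion \cite{B79}, which may differ from the localization. The corollary says that continuing the tower always removes the difference, with no connectivity or finiteness hypothesis on $E$ or $X$.

We return to epimorphisms. For $f:A\to B$ in $\cc$, let $B^\bullet$ be the cosimplicial object with $B^n=B\sqcup_A\cdots\sqcup_AB$ ($n+1$ copies). Its totalization replaces Isbell's dominion.

\begin{corollary}\label{c:epi}
Iterating the factorization $A\to\Tot B^\bullet\to B$ on its first factor, with limits at limit ordinals, reaches the $(Epi,StrongMono)$-factorization of $f$.
\end{corollary}

\begin{proof}
Take $G(C)=(C\to C\times C)$. Then ${}^\perp\cw_G$ is the class of epimorphisms, and $\Delta^jG(C)=(C\to C^{S^j})$. Put $D=\Tot B^\bullet$. We check the two conditions of Definition \ref{d:res}.

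If $U\to V$ is an epimorphism, each $\Map(V,B^n)\to\Map(U,B^n)$ is an inclusion of components. So a morphism $U\to D$ extends to $V$, necessarily uniquely, if and only if all its components $U\to B^n$ do. These all factor through the component $U\to B^0$. Hence $D\to B$ lies in $\cm$.

A square $f\to\Delta^jG(C)$ consists of a morphism $A\to C$ and a map from $S^j$ to $Z=\Map_{A/}(B,C)$. We must show that this map becomes null in $\Map_{A/}(D,C)$. The restriction $Z\to\Map_{A/}(D,C)$ factors through the realization of $\Map_{A/}(B^\bullet,C)=Z^{\bullet+1}$, which is contractible because $Z$ is nonempty.
\end{proof}

\begin{example}
For a map of spaces $X\to1$, the middle object of this factorization is Quillen's plus construction $X^+$ \cite{Hoyois}. For a map $R\to S$ of $\mathbb E_\infty$-rings, $S^\bullet$ is the Amitsur complex, and the epimorphisms out of $R$ are the idempotent $R$-algebras. So iterated nilpotent completion reaches the terminal idempotent $R$-algebra mapping to $S$.
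\end{example}

Finally, large cardinals allow arbitrary sets of cogenerators.

\begin{corollary}\label{c:set}
Assume that there are arbitrarily large strongly compact cardinals. Then the closure under limits of any set of objects of $\cc$ is reflective. In particular, cohomological localizations of spaces and of spectra exist, and are computed by the towers of Lemma \ref{l:exist}.
\end{corollary}

\begin{proof}
Let $\cw$ consist of the arrows $Z\to1$, for $Z$ in the given set, and of their iterated diagonals. By Proposition \ref{p:sc} and Theorem \ref{t:main}, each $A\to1$ factors as $A\to B_\lambda\to1$, with the first factor in ${}^\perp\cw$ and $B_\lambda$ in the limit closure. Mapping into an object of that closure inverts every member of ${}^\perp\cw$, so $A\to B_\lambda$ is a reflection. For the last assertion, take the objects representing the cohomology theory.
\end{proof}

The existence of cohomological localizations was derived from supercompact cardinals in \cite{BCMR}.

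\begin{question}
Can the conclusion of Theorem \ref{t:main} be proved without large cardinals for every set $\cw$ closed under diagonals?
\end{question}

\end{document}
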